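# The Laguerre fundamental theorem without the metric, and rigidity of curvature lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that a hypersurface of $\mathbb R^n$, $n\ge4$, is determined by its Laguerre metric together with its Laguerre shape operator. We show that the shape operator alone determines it up to scale, under a generic pointwise condition which is sharp. We then discard the eigenvalues of the shape operator as well: in every dimension $n\ge4$, a generic hypersurface is determined up to Lie sphere transformations by its lines of curvature. This proves a conjecture of Ferapontov under a weaker hypothesis than the one he proposed.

## 1. Introduction

Throughout, $M$ is a connected smooth manifold of dimension $m=n-1\ge3$. A hypersurface is a smooth immersion $x:M\to\mathbb R^n$ with a unit normal $\xi$. Equivalence always means equivalence of maps defined on $M$. Objects belonging to a second hypersurface $\tilde x$ carry a tilde.

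Call $x$ *admissible* if it has no umbilics and no zero principal curvature. In that case define $R$ by $dx=-d\xi\circ R$, and put
$$r=\tfrac1m\operatorname{tr}R,\qquad \rho=|R-rI|,\qquad g=\rho^2\,d\xi\cdot d\xi,\qquad S=\rho^{-1}(R-rI).$$
Then $g$ is the Laguerre metric and $S$ is the Laguerre shape operator. A dilation $x\mapsto tx$, $t>0$, preserves $S$ and multiplies $g$ by $t^2$.

If the principal curvatures are simple, choose local principal vector fields $X_1,\dots,X_m$ and write $[X_j,X_k]=\sum_i c^i_{jk}X_i$. A triple $\{i,j,k\}$ of distinct indices is *nonholonomic* at a point if $c^i_{jk}\neq0$ there. By (11) below, this does not depend on the order of the indices.

### Known results

**Theorem (Li–Wang [1, Theorem 6.2]).** *Two admissible hypersurfaces with $\tilde g=g$ and $\tilde S=S$ are Laguerre equivalent.*

For the larger Lie sphere group, Ferapontov [2, §5] (see also [3]) announced two results.

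- A generic hypersurface is determined by a certain quadratic form and the conformal class of a cubic form. These data determine, among other things, the principal directions.
- For $n=4$, a nonholonomic hypersurface is determined by its curvature lines.

He conjectured that the second statement holds in higher dimensions when all triples are nonholonomic, and suggested that this hypothesis could be weakened. I know of no earlier proof of the conjecture.

### New results

The Nijenhuis and Haantjes tensors of $S$ are
$$N(X,Y)=[SX,SY]-S[SX,Y]-S[X,SY]+S^2[X,Y],$$
$$H(X,Y)=N(SX,SY)-SN(SX,Y)-SN(X,SY)+S^2N(X,Y).$$
They involve no metric. Call $x$ *irreducible at $p$* if no proper nonzero subspace of $T_pM$ is invariant under $S$ and under all the maps $H(X,\cdot)$. Multiple principal curvatures are allowed.

For simple principal curvatures, with $SX_i=s_iX_i$, we have
$$H(X_i,X_j)=\sum_k(s_k-s_i)^2(s_k-s_j)^2c^k_{ij}X_k. \tag{1}$$
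Irreducibility then means that the nonholonomic triples form a connected hypergraph on $\{1,\dots,m\}$. We use this as the definition when the principal curvatures are simple but one of them vanishes.

**Theorem 1.** *Let $x,\tilde x$ be admissible with $\tilde S=S$. Suppose that one of the following holds:*

*(a) $x$ is irreducible on a dense set;*

*(b) $\tilde g$ is conformal to $g$, and on a dense set no principal curvature has multiplicity $n-2$.*

*Then $\tilde g=t^2g$ for a constant $t>0$, and $\tilde x$ is Laguerre equivalent to $tx$.*

Even without irreducibility, the metric is needed only along finitely many curves. Call a point *regular* if the set of nonholonomic triples is constant near it. When the principal curvatures are simple, the regular points form an open dense set.

**Theorem 2.** *Let $n\ge5$, and let $x,\tilde x$ be admissible with simple principal curvatures and $\tilde S=S$. If $\tilde g=g$ at the points of the $m$ curvature lines through a regular point $o$, then $x$ and $\tilde x$ are Laguerre equivalent near $o$.*

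Call $x$ *strongly nonholonomic at $p$* if the principal directions can be numbered so that $\{1,2,3\}$ is nonholonomic and each $l\ge4$ lies in at least two nonholonomic triples contained in $\{1,\dots,l\}$. This requires only $2m-5$ of the $\binom m3$ triples.

**Theorem 3.** *Let $x,\tilde x$ have simple principal curvatures and the same principal directions. They are Lie equivalent in each of the following cases:*

*(a) $x$ is strongly nonholonomic on a dense set;*

*(b) $n\in\{4,5\}$ and $x$ is irreducible on a dense set;*

*(c) $x$ is irreducible on a dense set, and corresponding cross-ratios of principal curvatures agree.*

Part (a) contains Ferapontov's conjecture. The case $n=4$ is his result.

**Corollary 4.** *Let $M$ be oriented. In the Whitney $C^\infty$ topology there is a residual, hence dense, set of immersions $x:M\to\mathbb R^n$ with the following properties.*

*(i) If $x$ is admissible, then $S$ alone determines $x$ up to Laguerre transformations and dilations.*

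*(ii) Every hypersurface with the same principal eigenspaces as $x$ is Lie equivalent to $x$.*

Section 8 discusses sharpness. In particular, irreducibility is exactly the condition on $(S_p,H_p)$ that forces an analytic hypersurface to be determined by $S$, and Theorem 3(b) is false for $n=7$. I do not decide whether 3(b) holds for $n=6$.

The idea of recovering a metric from a Haantjes tensor comes from the work of Bogoyavlenskij and Reynolds on Hamiltonian systems of hydrodynamic type [4, 5]. The moving frames of Section 4 are the standard ones of Lie sphere geometry [6, 7].

## 2. Proof of Theorem 1

Let $\nabla$ be the Levi-Civita connection of $g$. The Laguerre Codazzi equation [1, (6.11)] states that, for some 1-form $C$,
$$(\nabla_XS)Y-(\nabla_YS)X=C(X)Y-C(Y)X. \tag{2}$$
At a given point, let $e_a$ be a $g$-orthonormal basis with $Se_a=s_ae_a$.

**Case (b).** Write $\tilde g=e^{2f}g$. Passing from $\nabla$ to $\tilde\nabla$ adds
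$$X(f)SY-Y(f)SX+(SY)(f)X-(SX)(f)Y$$
to the left side of (2). Take $X=e_j$ and $Y=e_a$ with $a\ne j$, and compare coefficients of $e_a$:
$$(s_a-s_j)\,e_j(f)=(\tilde C-C)(e_j).$$
If $e_j(f)\ne0$, the $m-1$ eigenvalues $s_a$ with $a\ne j$ coincide. Hence $df=0$ on a dense set, and $f$ is constant. Now apply the Li–Wang theorem to $e^fx$ and $\tilde x$.

**Case (a).** For any torsion-free connection,
$$N(X,Y)=(\nabla_{SX}S)Y-(\nabla_{SY}S)X-S\big((\nabla_XS)Y-(\nabla_YS)X\big).$$
With $T_{abc}=g((\nabla_{e_a}S)e_b,e_c)$, this gives
$$g(H(e_a,e_b),e_c)=(s_c-s_a)(s_c-s_b)\big[(s_a-s_c)T_{abc}-(s_b-s_c)T_{bac}\big].$$
The expression vanishes if two indices coincide. For distinct indices, $T_{abc}$ is totally symmetric, by (2) and the self-adjointness of $S$. Therefore
$$g(H(e_a,e_b),e_c)=(s_a-s_b)(s_a-s_c)(s_b-s_c)\,T_{abc}, \tag{3}$$
which is alternating. So every $H(X,\cdot)$ is skew-adjoint for $g$, and likewise for $\tilde g$.

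Write $\tilde g=g(P\cdot,\cdot)$. An operator that is self-adjoint for both metrics, or skew-adjoint for both, commutes with $P$. Thus
$$PS=SP,\qquad P\,H(X,\cdot)=H(X,\cdot)\,P. \tag{4}$$
The eigenspaces of $P$ are therefore invariant, and $P$ is scalar at every irreducible point. By continuity, $\tilde g$ is conformal to $g$ on $M$.

At an irreducible point $H\neq0$, since otherwise an eigenline of $S$ would be invariant. By (3), $S$ has at least three distinct eigenvalues there. Case (b) now applies. ∎

## 3. Proof of Theorem 2

The $X_i$ are orthogonal for both metrics. Let their lengths be $h_i$ for $g$ and $e^{\ell_i}h_i$ for $\tilde g$. For $i\ne j$, the $X_i$-component of (2) on $(X_j,X_i)$ is
$$C(X_j)=X_js_i+(s_i-s_j)(X_j\log h_i-c^i_{ji}).$$
Subtract this from the same equation for $\tilde g$, and put $\eta_j=(\tilde C-C)(X_j)$:
$$(s_i-s_j)\,X_j\ell_i=\eta_j\qquad(i\ne j). \tag{5}$$
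We claim that all $\eta_j$ vanish near $o$.

Suppose first that some triple is nonholonomic near $o$. By (1) and (4), its three functions $\ell_i$ are equal. For any $j$, the triple contains two indices $i,i'\ne j$. Since $s_i\neq s_{i'}$, equation (5) forces $\eta_j=0$.

Otherwise, by regularity and the Frobenius theorem, we may take $X_i=\partial_i$ in coordinates centred at $o$. For distinct $i,j,k$, equation (5) gives
$$\partial_k\frac{\eta_j}{s_i-s_j}=\partial_j\frac{\eta_k}{s_i-s_k}.$$
Fix $j\ne k$. Since $m\ge4$, there are at least two choices of $i$, and they give different ratios $(s_i-s_k)/(s_i-s_j)$. Solving the two equations, we obtain
$$\partial_k\eta_j=A_{jk}\eta_j+B_{jk}\eta_k$$
with smooth coefficients. By hypothesis and (5), $\eta_j=0$ on the $j$-th axis. Integrate from that axis in the other coordinate directions. On a cube of side $\varepsilon$ centred at $o$, this gives $\max|\eta|\le \mathrm{const}\cdot\varepsilon\max|\eta|$. The claim follows for small $\varepsilon$.

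Thus $X_j\ell_i=0$ for $j\ne i$. Every point near $o$ is reached from the $i$-th curvature line by the flows of the $X_j$, $j\ne i$. Hence $\ell_i=0$ near $o$, and the Li–Wang theorem applies. ∎

## 4. A criterion for Lie equivalence

### Frames

Give $\mathbb R^{n+3}$ the inner product of signature $(-,+,\dots,+,-)$. The Legendre lift of $x$ is the null plane $\Lambda$ spanned by
$$v_1=\Big(\tfrac{1+|x|^2}2,\tfrac{1-|x|^2}2,x,0\Big),\qquad v_2=(x\cdot\xi,-x\cdot\xi,\xi,1).$$
Lie equivalence means that $\tilde\Lambda=T\Lambda$ for a constant $T\in O(n+1,2)$.

Assume that the principal curvatures $k_i$ are simple. Let $\omega^i$ be the coframe dual to the $X_i$. Write $dx(X_i)=h_iE_i$ with $|E_i|=1$, and put $w_i=(x\cdot E_i,-x\cdot E_i,E_i,0)$. The $w_i$ are orthonormal and orthogonal to $\Lambda$. For the column $v=(v_1,v_2)^T$,
$$dv=\sum_iK_i\,\omega^i\,w_i,\qquad K_i=h_i(1,-k_i)^T\in\mathbb R^2.$$
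The vectors $K_i$ are pairwise linearly independent.

Complete $(v,w)$ to a frame by a column $v^*$ of two vectors that span a null plane, are orthogonal to the $w_i$, and satisfy $\langle v_a,v^*_b\rangle=\delta_{ab}$. Put $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. We call this frame, and those obtained from it by the changes (G1)–(G3) below, *adapted*. An adapted frame satisfies
$$dv=\alpha v+\sum_i\theta_iw_i,\qquad dw_i=\psi_i^Tv+\sum_j\Omega_{ij}w_j-\theta_i^Tv^*,\qquad dv^*=\gamma Jv-\sum_i\psi_iw_i-\alpha^Tv^*,$$
where $\theta_i=K_i\omega^i$ and $\Omega_{ij}=-\Omega_{ji}$. The changes of frame are as follows.

- **(G1)** $v\to Av$, $v^*\to A^{-T}v^*$, $w_i\to\pm w_i$. This replaces $K_i$ by $\pm AK_i$.
- **(G2)** $w_i\to w_i+\kappa_i^Tv$, $v^*\to v^*-\sum\kappa_iw_i-\frac12\sum\kappa_i\kappa_i^Tv$. This fixes $\theta$ and replaces $\alpha$ by $\alpha-\sum\theta_i\kappa_i^T$.
- **(G3)** $v^*\to v^*+\mu Jv$. This fixes $\theta,\alpha,\Omega$ and replaces $\psi_i$ by $\psi_i-\mu J\theta_i$.

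From $d^2=0$ we get the structure equations
$$d\theta_i=\alpha\wedge\theta_i+\sum_j\Omega_{ij}\wedge\theta_j, \tag{6}$$
$$d\alpha=\alpha\wedge\alpha+\sum_i\theta_i\wedge\psi_i^T, \tag{7}$$
$$d\Omega_{ij}=\sum_k\Omega_{ik}\wedge\Omega_{kj}+\psi_i^T\wedge\theta_j+\theta_i^T\wedge\psi_j, \tag{8}$$
$$d\psi_i=-\alpha^T\wedge\psi_i+\sum_j\Omega_{ij}\wedge\psi_j-\gamma\wedge J\theta_i. \tag{9}$$

For distinct $i,j,k$, evaluating (6) on $(X_j,X_k)$ gives
$$c^i_{jk}K_i=\Omega_{ij}(X_k)K_j-\Omega_{ik}(X_j)K_k. \tag{10}$$
Put $p_{ij}=\det(K_i,K_j)$. Then (10) implies $\Omega_{ij}(X_k)=c^i_{jk}p_{ik}/p_{jk}$. Since $\Omega_{ij}=-\Omega_{ji}$,
$$\frac{c^i_{jk}}{p_{jk}^2}=\frac{c^j_{ki}}{p_{ki}^2}=\frac{c^k_{ij}}{p_{ij}^2}. \tag{11}$$

**Lemma 5.** *Given an adapted frame, let $(\alpha',\Omega')$, with $\Omega'$ skew, be any solution of (6) for the same $\theta$. Then a change (G2) makes $(\alpha,\Omega)=(\alpha',\Omega')$.*

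*Proof.* The differences $a=\alpha-\alpha'$ and $b=\Omega-\Omega'$ satisfy $a\wedge\theta_i+\sum_j b_{ij}\wedge\theta_j=0$. Evaluation gives
$$b_{ij}(X_k)=0\quad(i,j,k\text{ distinct}),\qquad a(X_j)K_i=b_{ij}(X_i)K_j\quad(i\ne j).$$
The $K_i$ with $i\ne j$ span $\mathbb R^2$, so $a(X_j)=K_j\kappa_j^T$ for some $\kappa_j$. The corresponding change (G2) makes $a=0$. The same equations and skew-symmetry then give $b=0$. ∎

### Two hypersurfaces

Let $\tilde x$ have the same principal directions as $x$, and use the same fields $X_i$ for both. Put $q_{ij}=(\tilde p_{ij}/p_{ij})^2$. By (11),
$$q_{ij}=q_{jk}=q_{ki}\quad\text{whenever }\{i,j,k\}\text{ is nonholonomic}. \tag{12}$$
Consider the condition

**(E)** all the $q_{ij}$, $i\ne j$, are equal.

It does not depend on the choice of the $X_i$ or of the adapted frames, and it holds on a closed subset of $M$.

**Lemma 6.** *(i) If $q_{12}=q_{13}=q_{23}$, a change (G1) makes $\tilde K_i=K_i$ for $i=1,2,3$.*

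*(ii) If $\tilde K_i=K_i$ and $q_{il}=1$ for three indices $i\neq l$, then $\tilde K_l=\pm K_l$.*

*If the hypotheses hold near a point, the change is smooth and the signs are locally constant.*

*Proof.* (i) First make $\tilde K_1=K_1$ and $\tilde K_2=K_2$. Write $K_3=aK_1+bK_2$, where $ab\neq0$. Then $\tilde K_3=\pm aK_1\pm bK_2$. Remove the signs by a matrix that is diagonal in the basis $K_1,K_2$, and adjust the signs of $\tilde w_1,\tilde w_2$.

(ii) The quadratic forms $\det(\tilde K_l,\cdot)^2$ and $\det(K_l,\cdot)^2$ agree on three pairwise independent vectors of $\mathbb R^2$, so they are equal. ∎

**Proposition 7.** *Suppose that (E) holds on $M$, and that at each point of a dense set some triple is nonholonomic. Then $x$ and $\tilde x$ are Lie equivalent.*

*Proof.* By Lemmas 6 and 5, near any point we can arrange that $\tilde\theta=\theta$, $\tilde\alpha=\alpha$ and $\tilde\Omega=\Omega$. Put $\delta_i=\tilde\psi_i-\psi_i$.

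Equation (7) gives $K_i\delta_i(X_k)^T=K_k\delta_k(X_i)^T$ for $i\ne k$. Both sides must vanish, so $\delta_i=Q_i\omega^i$ with $Q_i\in\mathbb R^2$. Equation (8) then gives
$$Q_i\cdot K_j+Q_j\cdot K_i=0\qquad(i\ne j). \tag{13}$$
For distinct $i,j,k$, equation (9) on $(X_j,X_k)$ gives
$$c^i_{jk}Q_i=\Omega_{ij}(X_k)Q_j-\Omega_{ik}(X_j)Q_k. \tag{14}$$

Work at a point where $\{i,j,k\}$ is nonholonomic. Define a matrix $B$ by $BK_j=Q_j$ and $BK_k=Q_k$. By (10) and (14), also $BK_i=Q_i$. By (13), the symmetric bilinear form $B+B^T$ vanishes on the pairs $(K_j,K_k)$, $(K_i,K_j)$ and $(K_i,K_k)$. Since $K_i$ is a combination of $K_j,K_k$ with both coefficients nonzero, this form is zero. Thus $B=\mu J$. For any other index $l$, equation (13) shows that $Q_l-\mu JK_l$ is orthogonal to $K_j$ and $K_k$, so it is zero.

Hence $Q_l=\mu JK_l$ for all $l$ on a dense set, where $\mu=Q_1\cdot JK_1/|K_1|^2$ is smooth. By continuity this holds throughout the neighbourhood, and a change (G3) makes $\tilde\psi=\psi$. Now (9) gives $(\tilde\gamma-\gamma)\wedge\omega^i=0$ for all $i$, so $\tilde\gamma=\gamma$. The two frames have the same Maurer–Cartan form, and therefore differ locally by a constant $T\in O(n+1,2)$.

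It remains to show that $T$ is unique up to sign, for then connectedness of $M$ gives a global $T$. Suppose $T\Lambda=\Lambda$ on a connected open set, and write $Tv=Av$. Differentiation gives $K_i\,Tw_i\equiv AK_i\,w_i$ modulo $\Lambda$. As $T$ is an isometry, $AK_i=\pm K_i$. Three pairwise independent eigenvectors force $A=\pm I$. Replace $T$ by $-T$ if necessary, so that $Tv=v$. Differentiating once shows that $T$ fixes the $w_i$. Differentiating again shows that it fixes $v^*$. So $T=I$. ∎

## 5. Proof of Theorem 3(a) and (c)

It suffices to verify (E) on a dense set.

**(a)** Work at a strongly nonholonomic point. By (12) and Lemma 6(i), arrange that $\tilde K_i=K_i$ for $i\le3$. Suppose this holds for all $i<l$. The two triples containing $l$ involve at least three indices $i<l$, and (12) gives $q_{il}=1$ for each of them. By Lemma 6(ii), we have $\tilde K_l=K_l$ after a possible change of sign of $\tilde w_l$. Induction gives (E).

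**(c)** The cross-ratios of the $k_i$ are those of the lines $\mathbb RK_i$. So a change (G1) gives $\tilde K_i=\mu_iK_i$ for nonzero scalars $\mu_i$, and $q_{ij}=\mu_i^2\mu_j^2$. By (12), the three numbers $\mu_i^2$ of any nonholonomic triple are equal. At an irreducible point all the $\mu_i^2$ are therefore equal, which gives (E). ∎

## 6. Proof of Theorem 3(b)

For $n=4$ this is part (a). Let $n=5$, so $m=4$, and suppose that (E) fails on an open set.

Irreducibility requires at least two nonholonomic triples. Three would make the point strongly nonholonomic and would give (E). So, on a smaller open set, we may assume that exactly $\{1,2,3\}$ and $\{1,2,4\}$ are nonholonomic.

Rescale the $X_i$ and use (G1) to obtain
$$K_1=(1,0)^T,\quad K_2=(0,1)^T,\quad K_3=(1,1)^T,\quad K_4=(1,\lambda)^T.$$
By (12), Lemma 6(i) and the failure of (E), we may take $\tilde K_i=K_i$ for $i\le3$ and $\tilde K_4=(1,-\lambda)^T$. Exchanging $x$ and $\tilde x$ if necessary, assume $\lambda>0$. Also $\lambda\neq1$. We shall derive the impossible identity (18).

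### Step 1: the coframe

Put $f_{ji}=c^i_{ji}$. Equation (6) on $(X_j,X_i)$ says that
$$X_jK_i-f_{ji}K_i\equiv\alpha(X_j)K_i\pmod{K_j}.$$
For each $j$, the linear relation among the three vectors $K_i$, $i\neq j$, eliminates $\alpha$. This gives
$$X_1\lambda=\lambda(f_{14}-f_{12})+f_{12}-f_{13},\qquad f_{21}-f_{24}=\lambda(f_{21}-f_{23}),$$
$$X_3\lambda=\lambda(f_{34}-f_{32})+f_{31}-f_{34},\qquad f_{42}-f_{43}=\lambda(f_{41}-f_{43}).$$
These equations also hold with $-\lambda$ in place of $\lambda$, so their even and odd parts hold separately.

Put $u=\log\lambda$, $u_i=X_iu$, $\tau=c^3_{12}\neq0$, $\sigma=c^4_{12}\neq0$, and
$$\varphi=f_{12}\omega^1+f_{21}\omega^2+f_{31}\omega^3+f_{41}\omega^4.$$
Write $\omega^{ij}=\omega^i\wedge\omega^j$. Using (11), we obtain
$$\begin{aligned}
d\omega^1+\varphi\wedge\omega^1&=-\tau\omega^{23}-\sigma\omega^{24},\\
d\omega^2+\varphi\wedge\omega^2&=\tau\omega^{13}+\sigma\lambda^2\omega^{14}-u_3\omega^{23},\\
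d\omega^3+\varphi\wedge\omega^3&=-\tau\omega^{12},\\
d\omega^4+\varphi\wedge\omega^4&=-\sigma\omega^{12}-u_1\omega^{14}.
\end{aligned} \tag{15}$$

### Step 2: integrability of (15)

Put $F_{ij}=d\varphi(X_i,X_j)$. For $h\in\{\tau,\sigma,u_j\}$, put $h_{;i}=X_ih-\varphi(X_i)h$. The identity $d^2=0$, applied in the order shown, gives the following among its components:
$$\begin{array}{ll}
\omega^3:&\tau_{;4}=0,\quad F_{14}=F_{24}=0,\quad F_{12}=-\tau_{;3}-\tau u_3;\\
\omega^1:&F_{23}=-\tau_{;1},\quad \sigma_{;1}=\sigma u_1,\quad \sigma_{;3}=-\sigma u_3,\quad F_{34}=\sigma\tau(\lambda^2-1);\\
\omega^4:&F_{23}=\tau u_1,\quad F_{13}=u_{1;3},\quad F_{12}=u_{1;2}-\sigma_{;4};\\
\omega^2:&F_{13}=u_{3;1}+\tau_{;2},\quad \sigma_{;2}=-2\sigma u_2;\\
u:&u_{1;3}-u_{3;1}=\tau u_2,\quad u_{2;1}-u_{1;2}=\tau u_3+\sigma u_4.
\end{array}$$
Set $\zeta=u_1\omega^1-u_2\omega^2$, $t=-\tau_{;3}/\tau$ and $t'=\sigma_{;4}/\sigma$. Then
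$$\begin{aligned}
d\log|\tau|&=\varphi-\zeta-t\omega^3,\\
d\log(\lambda\sigma^2/\tau^2)&=5\zeta+(2t-u_3)\omega^3+(2t'+u_4)\omega^4.
\end{aligned} \tag{16}$$

Let $Z=d\zeta(X_1,X_2)=-u_{1;2}-u_{2;1}$. Differentiating (16) and evaluating on $(X_1,X_2)$ gives
$$Z=\tau(2t-u_3),\qquad 5Z=\tau(2t-u_3)+\sigma(2t'+u_4).$$
The two expressions for $F_{12}$, together with $2u_{1;2}=-Z-\tau u_3-\sigma u_4$, give
$$-Z=\tau(2t-u_3)+\sigma(2t'+u_4).$$
Thus $Z=0$, $2t=u_3$ and $2t'=-u_4$. By (16), both $\zeta$ and $\varphi-\frac12u_3\omega^3$ are exact.

Multiplying all the $X_i$ by a common positive function, and compensating by a scalar change (G1), alters $\varphi$ by an arbitrary exact form. It leaves $u_3\omega^3$ unchanged. So we may assume that
$$\varphi=t\omega^3,\qquad d\log|\tau|=-\zeta,\qquad F_{12}=-\tau t.$$
From $d\zeta(X_1,X_3)=0$ we get $F_{13}=u_{1;3}=-\tau u_2$. The values of $F_{13},F_{23},F_{34}$ now read
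$$X_1t=-\tau u_2,\qquad X_2t=\tau u_1,\qquad X_4t=\sigma\tau(1-\lambda^2).$$
Put $U=X_1u_1-u_1^2$ and $V=X_2u_2+u_2^2$. Applying $[X_1,X_2]=\tau X_3+\sigma X_4$ to $t$ gives
$$X_3t=U+V-\sigma^2(1-\lambda^2). \tag{17}$$

### Step 3: the remaining structure equations

By (15), the following forms solve (6):
$$\alpha=\operatorname{diag}(-\varphi,\varphi),\qquad \Omega_{12}=-\tau\omega^3-\lambda\sigma\omega^4,\qquad \Omega_{34}=0,$$
$$\Omega_{13}=-\tau\omega^2,\quad \Omega_{23}=\tau\omega^1,\quad \Omega_{14}=-\sigma\omega^2-u_1\omega^4,\quad \Omega_{24}=\lambda\sigma\omega^1+\lambda u_2\omega^4.$$
By Lemma 5, they belong to an adapted frame of $x$.

Let $\chi_i$ be the first component of $\psi_i$, and write $\psi_1(X_1)=(a,b)^T$. The first column of (7) is
$$K_i\chi_i(X_k)-K_k\chi_k(X_i)=-F_{ik}K_1.$$
It follows that
$$\chi_1=a\omega^1+\tau t\omega^2+\tau u_2\omega^3,\qquad \chi_4(X_2)=0,$$
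$$\chi_4(X_3)=-\sigma\tau(1+\lambda),\qquad \chi_3(X_4)=-\sigma\tau\lambda(1+\lambda).$$
Equation (8) for $\Omega_{1j}$ on $(X_1,X_j)$, for $j=2,3,4$, gives
$$\chi_2(X_2)=2(\tau^2+\lambda\sigma^2)-b,\qquad \chi_3(X_3)=-2\tau^2-a-b,$$
$$\chi_4(X_4)=-2\lambda^2\sigma^2-U-a-\lambda b.$$

The first component of $J\theta_1$ is zero, so (9) gives $d\chi_1=\varphi\wedge\chi_1+\sum_j\Omega_{1j}\wedge\chi_j$. On $(X_2,X_3)$ and $(X_2,X_4)$ this reads
$$\tau(V-X_3t-a)=\tau\chi_2(X_2)-\tau\chi_3(X_3)-\sigma\chi_4(X_3),$$
$$-\tau X_4t-\sigma a=\lambda\sigma\chi_2(X_2)-\tau\chi_3(X_4)-\sigma\chi_4(X_4).$$
Substituting (17) and the values above, these equations become
$$-2a-U=4\tau^2+(3\lambda+\lambda^2)\sigma^2,\qquad -2a-U=(1+3\lambda)\tau^2+4\lambda^2\sigma^2.$$
Their difference is
$$3(1-\lambda)(\tau^2+\lambda\sigma^2)=0. \tag{18}$$
This contradicts $\lambda>0$, $\lambda\ne1$ and $\tau\ne0$. So (E) holds everywhere, and Proposition 7 completes the proof. ∎

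## 7. Proof of Corollary 4

In the space of 3-jets of immersions, let $\Sigma_2$ be the set of jets with a multiple principal curvature. Let $\Sigma_1$ be the union of $\Sigma_2$ with the set of jets for which some triple is holonomic. In charts, both sets are closed and semialgebraic.

Symmetric matrices with a multiple eigenvalue have codimension two, so $\Sigma_2$ has codimension two.

For $\Sigma_1$, write the hypersurface as the graph of a function $f$ over its tangent plane, with diagonal Hessian at the origin. The computations (1) and (3) also apply to the Euclidean shape operator and the induced metric. They show that $\{i,j,k\}$ is nonholonomic at the origin exactly when $f_{ijk}(0)\neq0$. Hence $\Sigma_1$ has positive codimension.

Apply Thom's transversality theorem to the countably many strata of these sets in a countable atlas. For a residual set of immersions, the preimages of $\Sigma_1$ and $\Sigma_2$ in $M$ are closed countable unions of submanifolds of codimension at least one and two, respectively.

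For such an immersion, the set $M_0$ where the principal curvatures are simple is open, dense and connected. All triples are nonholonomic on a dense subset of $M_0$. Theorem 1(a) gives (i). Theorem 3(a) on $M_0$, followed by continuity, gives (ii). ∎

## 8. Sharpness

For a function $u(y)$ on a domain in $\mathbb R^m$, put
$$w=\tfrac12(1+|y|^2),\quad z=\frac{u-y\cdot\nabla u}{w},\quad \xi=\frac{(y,\,w-1)}w,\quad x=(-\nabla u-zy,\;z).$$
Differentiation gives $d\xi\cdot d\xi=w^{-2}|dy|^2$ and $R=w(D^2u+zI)$. Adding a constant to $u$ makes $R$ locally invertible. If the trace-free Hessian $D^2_0u$ is nonzero, then
$$S=\frac{D_0^2u}{|D_0^2u|},\qquad g=|D_0^2u|^2\,|dy|^2. \tag{19}$$
After a rotation, every admissible hypersurface is locally of this form, with $u=-w\,x\cdot\xi$.

**8.1. Irreducibility is the exact pointwise condition.** By (3), irreducibility at $p$ is equivalent to the linear system (4) having only scalar self-adjoint solutions. This is a maximal-rank condition. For an analytic hypersurface, irreducibility at one point therefore implies the hypothesis of Theorem 1(a).

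Conversely, suppose $(S_p,H_p)$ has a proper nonzero invariant subspace. Choose $y=(y',y'')$ so that $p$ is the origin and this subspace is the $y'$-space. By (3), the mixed components of $H_p$ vanish. Computing $H$ with the flat connection shows that its components in an eigenbasis are
$$(s_a-s_b)(s_a-s_c)(s_b-s_c)\,u_{abc}/|D_0^2u|.$$
Let $A(y')$ and $B(y'')$ be the cubic Taylor polynomials of $u(y',0)$ and $u(0,y'')$. Then $A+B$ has the same $(S_p,H_p)$ as $u$.

Now take the potentials $A(y')+t^2B(y''/t)$ and reparametrize by $(y',y'')\mapsto(y',ty'')$. The resulting analytic hypersurfaces all have the same $S$. Their metrics lie in the distinct conformal classes of $|dy'|^2+t^2|dy''|^2$.

**8.2. The exception in Theorem 1(b) is needed.** All potentials $u(y_1)$ with $u''>0$ give the same $S$, which has an eigenvalue of multiplicity $n-2$. Their metrics are a constant times $(u'')^2|dy|^2$.

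**8.3. All $m$ curves in Theorem 2 are needed.** Take $u=\sum_i A_i(y_i)$ with $A_i'''\ne0$, and use the coordinates $z_i=A_i''(y_i)$ where these are distinct. In these coordinates $S$ does not depend on the choice of the $A_i$. The metric is a fixed function times $\sum_i(dz_i/A_i''')^2$, which contains $m$ arbitrary positive functions of one variable. Changing the $i$-th function while keeping its value at $o$ leaves $g$ unchanged along the other curvature lines through $o$.

**8.4. The metric alone never determines an analytic germ.** Rotate the coordinates so that $(D_0^2u)_{11}\neq0$. Then the equation $|D_0^2\tilde u|^2=|D_0^2u|^2$ can be solved for $\tilde u_{11}$ near the 2-jet of $u$. The Cauchy–Kovalevskaya theorem gives solutions depending on two analytic functions of $m-1$ variables. By (19) they all have the same metric, whereas the Laguerre group is finite-dimensional.

**8.5. Irreducibility cannot be omitted from Theorem 3(b).** For $m\ge4$, take $u=A(y')+B(y'')+\frac t2|y''|^2$ with simple Hessian eigenvalues. The principal directions do not depend on $t$. The eigenvalues of the second block are shifted by $t$, so cross-ratios involving both blocks vary. Cross-ratios are Lie invariants.

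**8.6. Theorem 3(b) fails for $n=7$.** Let $\mathfrak p$ and $\mathfrak a$ be the spaces of traceless symmetric and traceless diagonal $4\times4$ matrices. Give $\mathfrak p\oplus\mathfrak a$ the quadratic form $\operatorname{tr}B^2-\operatorname{tr}C^2$, of signature $(9,3)$. Choose a null vector $\nu=(B,C)$, where $C$ is generic and $B$ has zero diagonal. Then $\nu^\perp/\mathbb R\nu$ has signature $(8,2)$.

For $h\in SO(4)$ near $I$, consider the null 3-plane
$$\mathcal V(h)=\{(hDh^{-1},D):D\in\mathfrak a\}.$$
Let $\Lambda(h)$ be the image of $\mathcal V(h)\cap\nu^\perp$ in $\nu^\perp/\mathbb R\nu$. It is a null 2-plane.

Let $X_{ab}$ be the left-invariant field given by $E_{ab}-E_{ba}$, where the $E_{ab}$ are the matrix units. The derivative of $(hDh^{-1},D)$ along $X_{ab}$ is
$$(D_b-D_a)W_{ab},\qquad W_{ab}=\big(h(E_{ab}+E_{ba})h^{-1},\,0\big).$$
The $W_{ab}$ are spacelike, mutually orthogonal, and orthogonal to $\mathcal V$. Add a vector of $\mathcal V$ to each $W_{ab}$ so that it lies in $\nu^\perp$. The same derivative formula then holds for sections of $\Lambda$, modulo $\Lambda$.

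Thus $\Lambda$ is a Legendre immersion with principal directions $X_{ab}$, independently of $\nu$. After a Lie sphere transformation it is locally the lift of a hypersurface of $\mathbb R^7$ [6, 7]. The nonholonomic triples are $\{ab,bc,ac\}$, and they form a connected hypergraph.

At $h=I$, the vectors $K_{ab}$ are the restrictions of the linear forms $D_b-D_a$ to the plane $C^\perp\subset\mathfrak a$. They are pairwise independent for generic $C$. The four forms $D_1-D_2$, $D_2-D_3$, $D_3-D_4$, $D_4-D_1$ are in general position in $\mathfrak a^*$, so the cross-ratio of their restrictions varies with $C$. We therefore obtain irreducible hypersurfaces with the same curvature lines that are not Lie equivalent. In particular, the cross-ratio hypothesis in Theorem 3(c) cannot be dropped in general.
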